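# Leading Kazhdan–Lusztig coefficients with a fully commutative lower element in finite and affine Coxeter groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(W,S)$ be a Coxeter system. For $x<w$, let $\mu(x,w)$ be the coefficient of $q^{(\ell(w)-\ell(x)-1)/2}$ in the Kazhdan–Lusztig polynomial $P_{x,w}$, and put $\mu(x,w)=0$ otherwise. Say that $W$ has **property (G)** if $\mu(x,w)\in\{0,1\}$ for every fully commutative (FC) element $x$ and every $w\in W$.

**Previous results.** Green [G1] proved (G) in type $\tilde A_n$, hence in type $A_n$, and suggested that it might hold for all Coxeter groups. Gern [Ge] proved it in type $D_n$, using two computer calculations. I know of no other family of unbounded rank, among finite and affine groups, for which it has been proved.

Related results put conditions on $w$: that $w$ is also FC [G2], that $w$ is a Deodhar element [J], or that $a(x)<a(w)$ in types $A$ and $\tilde A$ [X]. Without conditions, $\mu$ is unbounded as the rank grows [SX, GLTV]. In a fixed affine Weyl group it is bounded on the lowest two-sided cell [SX, Theorem 3.1].

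**Theorem A.** *Property (G) holds for every finite Coxeter group, and for the affine groups $\tilde A_n$, $\tilde C_n$ ($n\ge3$ odd) and $\tilde F_4$.*

**Theorem B.** *Property (G) fails for $\tilde B_n$ ($n\ge 3$), $\tilde C_n$ ($n\ge2$ even), $\tilde G_2$ and $\tilde D_4$.*

**Theorem C.** *Let $W$ have type $\tilde E_7$ or $\tilde E_8$, with Bourbaki's numbering and affine node $0$. Let $x=s_0s_2s_3s_5s_7$, a product of commuting generators. Then $\sup_{w\in W}\mu(x,w)=\infty$.*

Theorem A is new for $B_n$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$, $\tilde C_n$ and $\tilde F_4$. Its proof uses no computer and also recovers the theorems of Green and Gern.

In Theorem B the new content is the two infinite families. I claim no novelty for the smallest cases; in particular, $\mu$ has been computed extensively in type $\tilde C_2$ [W].

Theorem C appears to give the first affine Weyl groups on which $\mu$ is unbounded.

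Together, the theorems decide (G) for all irreducible finite and affine Coxeter groups except $\tilde D_n$ ($n\ge5$) and $\tilde E_6$. I do not settle those cases.

## 2. Notation and quoted facts

Write $L(w)$ and $R(w)$ for the descent sets. Call $u$ a *prefix* of $w$ if $\ell(w)=\ell(u)+\ell(u^{-1}w)$, and define suffixes likewise. A subset of $S$ is *independent* if its elements commute. The longest element of a finite parabolic subgroup $W_K$ is $w_K$. Statements made on the left also hold on the right.

The Kazhdan–Lusztig basis is $b_w=\sum_y p_{y,w}H_y$, where $p_{y,w}=v^{\ell(w)-\ell(y)}P_{y,w}(v^{-2})$. Thus $\mu(y,w)$ is the coefficient of $v$ in $p_{y,w}$. Put $\tilde\mu(y,w)=\mu(y,w)+\mu(w,y)$ and $[2]=v+v^{-1}$. All $P_{y,w}$ have nonnegative coefficients.

**(F1)** [KL] If $s\in L(w)\setminus L(y)$, then $p_{y,w}=v\,p_{sy,w}$, so $\mu(y,w)=0$ unless $y=sw$. If $s\notin R(w)$, then
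$$b_wb_s=\sum_{y:\,s\in R(y)}\tilde\mu(y,w)b_y.$$
Every $y$ occurring here satisfies $y\le_R w$, and hence $L(y)\supseteq L(w)$.

**(F2)** If $x$ is FC, then $L(x)$ is independent. If moreover $x$ has a prefix $st$ with $s,t$ adjacent, then $s$ is the only neighbour of $t$ in $L(x)$. Both statements hold because the reduced words of $x$ differ only by commutations.

**(F3)** Let $3\le m=m(s,t)<\infty$, and let $y$ be minimal in $\langle s,t\rangle y$. The sequences $sy,tsy,\dots$ and $ty,sty,\dots$, each with $m-1$ terms, are *left strings*. If one element of a string is FC, then all are [G2, Lemma 4.6].

For strings $(x_i)$ and $(w_j)$, put $a_{ij}=\tilde\mu(x_i,w_j)$ if $x_i$ and $w_j$ have the same left descent in $\{s,t\}$, and $a_{ij}=0$ otherwise. Then [L1, §10.4]
$$a_{i-1,j}+a_{i+1,j}=a_{i,j-1}+a_{i,j+1},$$
where out-of-range terms are zero. So $(a_{ij})$ commutes with the adjacency matrix of a path, and is therefore a polynomial in it. This gives
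$$a_{ij}=a_{ji}=a_{m-i,m-j},$$
$$a_{22}=a_{11}+a_{31}\ \ (m=4),\qquad a_{33}=a_{11}+a_{31}+a_{51}\ \ (m=6).$$
Call $i$ the *position* of $x_i$, and call $x_i\mapsto x_{m-i}$ the *flip*. For $m=3$ the flip is the usual star operation.

**(F4)** Let $W$ be a finite or affine Weyl group, and write $b_xb_y=\sum_z h_{x,y,z}b_z$. The following facts are in [L3, Chapters 13–15 and 18].

- The $h_{x,y,z}$ are bar-invariant, have nonnegative coefficients, and have degree at most $a(z)$. Equality forces $a(x)=a(y)=a(z)$.
- The coefficients of $v^{a(z)}$ are the structure constants of a ring $J$ with basis $(t_z)$.
- If $d$ is the distinguished involution in the left cell of $z$, then $\deg h_{z,d,z}=a(z)$.
- If $z\le_L y$, then $a(z)\ge a(y)$, and equality implies $z\sim_L y$.
- We have $a(w_K)=\ell(w_K)$, and $a$ is compatible with parabolic subgroups.
- If $n_zv^{\Delta(z)}$ is the lowest term of $p_{e,z}$, then $a(z)\le\Delta(z)$, and equality implies $n_z=1$.

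## 3. Minimal violations

This section extends Green's reduction [G1] to bonds of higher order. The resulting conditions are close to those defining Gern's bad elements [Ge] and Ernst's non-cancellable elements [E].

A *violation* is a pair $(x,w)$ with $x$ FC and $\mu(x,w)\ge2$; its *top* is $w$. By (F1), $L(w)\subseteq L(x)$ and $R(w)\subseteq R(x)$. Hence a top has independent descent sets.

**Lemma 3.1.** *Let $(x,w)$ be a violation, let $s\in L(w)$, and let $3\le m(s,t)<\infty$. Then $x=x_i$ and $w=w_j$ lie in left $\{s,t\}$-strings, and $(x_k,w_l)$ is a violation whenever $a_{kl}\ge2$.*

*Proof.* Both elements have $s$, but not $t$, as a left descent, so both lie in strings. They lie in different cosets of $\langle s,t\rangle$, since otherwise $P_{x,w}=1$. The minimal element of the coset of $x$ is therefore strictly below that of $w$. It follows that $w_l\not\le x_k$, so $a_{kl}=\mu(x_k,w_l)$. Finally, $x_k$ is FC by (F3). ∎

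Dihedral groups have (G), since all their nonzero Kazhdan–Lusztig polynomials equal $1$. For Theorem A we may therefore assume that all $m(s,t)\le5$.

Call $w$ *left admissible* if, for all adjacent $s,t$:

1. $st$ is not a prefix of $w$ when $m(s,t)=3$;
2. $sts$ is not a prefix of $w$;
3. if $st$ is a prefix of $w$, then $s$ is the only neighbour of $t$ in $L(w)$.

Prefixes of a left admissible element are left admissible. A violation in $W$ is *minimal* if $\ell(w)$ is as small as possible.

**Lemma 3.2.** *Let $(x,w)$ be a minimal violation.*

*(a) The support of $w$ is connected, and its reduced words have a repeated letter.*

*(b) The element $w$ is left and right admissible.*

*(c) If $w$ has a prefix $st$ with $s,t$ adjacent, then so does $x$. If $m(s,t)=4$, both are in position $2$.*

*Proof.* The $p_{x,w}$ are multiplicative over direct products, and $P_{x,w}=1$ if $w$ has no repeated letter. This gives (a).

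Suppose $w=w_j$ has prefix $st$, so that $j\ge2$, and let $x=x_i$. By (F3) and Lemma 3.1, the elements $w_i$, $w_{m-i}$ and $w_{m-j}$ are tops. Minimality gives $2\le j\le i\le m-j$. Together with (F2), this proves (b) and (c). ∎

Property (G) passes to standard parabolic subgroups and to direct products. So it suffices to treat $\tilde A_n$, $\tilde C_n$ ($n$ odd), $D_n$, $E_8$, $H_4$ and $\tilde F_4$.

## 4. Types $\tilde A$ and $\tilde C$

An *affine permutation* of period $N$ is a bijection $y$ of $\mathbb Z$ with $y(j+N)=y(j)+N$ and $\sum_{j=1}^N(y(j)-j)=0$. These form the group $\tilde A_{N-1}$. The group $\tilde C_n$ consists of those of period $2n$ with $y(1-j)=1-y(j)$. In both groups, $s_i\in R(y)$ if and only if $y(i)>y(i+1)$.

Call $y$ *regular* if $y(j)<y(j+2)$ for all $j$. In type $\tilde A$ this is the same as right admissible. A regular element has no decreasing subsequence of length three, so it is FC.

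In $\tilde C_n$ ($n\ge3$), call $y$ *singular at $0$* if its right $\langle s_0,s_1\rangle$-factor is $s_1s_0$. This is equivalent to $1\le y(2)<y(0)$. Symmetrically, $y$ is *singular at $n$* if $y(n+1)<y(n-1)\le n$.

A right admissible $y$ satisfies $y(j)<y(j+2)$ with only two possible exceptions: $j\equiv-1,0 \pmod{2n}$ if $y$ is singular at $0$, and $j\equiv n-1,n\pmod{2n}$ if $y$ is singular at $n$.

### 4.1 The regular case

Put $c_k(j)=j+(-1)^jk$. The next lemma is a permutation form of the Fan–Green result used in [G1].

**Lemma 4.1.** *If $y$ and $y^{-1}$ are regular, then $y$ is a product of disjoint transpositions $(j,j+1)$, or $y=c_k$ for some $k$.*

*Proof.* In the sequence $(y(j))$, the even values increase and so do the odd values. If the parities alternate, then $y=c_k$.

Otherwise there is a maximal run $p,p+2,\dots,p+2r$ with $r\ge1$, preceded by some $p'$ and followed by $p'+2$. Regularity gives $p'<p+2$ and $p+2r-2<p'+2$, so $p'=p\pm1$. The terms up to and including $p$ therefore form a half-line. By the normalisation, $y$ preserves some half-line $(-\infty,j]$.

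Regularity now puts both $y(j+1)$ and $y^{-1}(j+1)$ in $\{j+1,j+2\}$. So $y$ fixes $j+1$ or swaps it with $j+2$. Repeat this step and use periodicity. ∎

Let $(x,w)$ be a minimal violation in type $\tilde A$, or in type $\tilde C_n$ with $n$ odd. Suppose that $w$ and $w^{-1}$ are regular. By Lemmas 3.2(a) and 4.1, $w=c_k$ with $|k|\ge2$. In type $\tilde A$ this forces the period to be even, so $|S|$ is even in both types.

Each descent set of $w$ consists of all the even generators or all the odd generators. These sets are maximal independent, so $x$ has the same descent sets as $w$.

Suppose $x$ has a suffix $ts$ with $s,t$ adjacent. By (F2), $t$ is an end node of $\tilde C_n$. Then $c_k$ also has the suffix $ts$, and $x$ is in position $2$ by Lemma 3.2(c). Hence $x$ is regular, and likewise so is $x^{-1}$.

Thus $x=c_{k'}$, and comparing descent sets gives $k'\equiv k\pmod 2$. So $x^{-1}w$ is a power of $c_2$, which has even length $|S|$. Therefore $\mu(x,w)=0$, a contradiction. This settles type $\tilde A$.

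### 4.2 The singular case

Now let $W=\tilde C_n$ with $n\ge3$.

**Lemma 4.2.** *Let $y$ be FC or the top of a violation. There is no $i\in[2,n-1]$ with*
$$1\le y(2)<\dots<y(i)<y(0)\quad\text{and}\quad y(i)>y(i+1).$$

*Proof.* Suppose first that $i=2$. Then $y$ is singular at $0$ and $s_2\in R(y)$. If $y$ is FC, this contradicts (F2). If $(x,y)$ is a violation, then (F2) puts $x$ in position $1$ of its right $\{s_0,s_1\}$-string. Since $a_{12}=a_{21}$, the element $ys_0$ is then a top. But it has the adjacent descents $s_1$ and $s_2$.

For $i\ge3$, let $(a,c,b)$ be the entries in places $i-1,i,i+1$. The right star operation for $\{s_{i-1},s_i\}$ replaces them by $(c,a,b)$ if $a<b$, and by $(a,b,c)$ if $a>b$. The new element is again FC or a top, and it satisfies the displayed conditions for $i-1$. Induction finishes the proof. ∎

Let $(x,w)$ be a minimal violation. By §4.1, inversion and the diagram symmetry, we may assume that $w$ is singular at $0$. Put $p=w(0)\ge2$. Admissibility gives $1\le w(2)<w(3)$.

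**Step 1: $R(w)=\{s_0\}$.** Suppose not, and let $i\ge3$ be the least positive index with $s_i\in R(w)$.

*Case 1: $w$ is not singular at $n$.* We claim that $p<w(i)$. For $i<n$ this is Lemma 4.2. For $i=n$, the element $w$ is in position $1$ of its right $\{s_{n-1},s_n\}$-string. The relations $a_{22}=a_{11}+a_{31}$ and $a_{12}=a_{21}$ show that $ws_{n-1}$ is a top, and Lemma 4.2 applied to it gives the claim.

Since $w(j)<w(j+2)$ for $1\le j\le 2n-2$, we have $w(j)\ge1$ for $2\le j\le2n-1$. By symmetry, $w(j)\le2n$ in that range. Hence
$$w^{-1}[1,2n]=\{0\}\cup[2,2n-1]\cup\{2n+1\}.\tag{1}$$

*Case 2: $w$ is singular at $n$.* We claim that
$$w^{-1}[1,n]=\{0\}\cup[2,n-1]\cup\{n+1\}.\tag{2}$$
Admissibility gives $w[2,n-1]\subseteq[1,n]$. If $i<n$, Lemma 4.2 gives $p<w(i)\le n$, and symmetrically $w(n+1)\ge1$. So (2) holds.

It remains to consider $R(w)=\{s_0,s_n\}$. Let $y$ be any FC element that is singular at both ends and has $R(y)=\{s_0,s_n\}$. Lemma 4.2 applied to $ys_n$ gives $y(0)<y(n-1)\le n$, and symmetrically $y(n+1)\ge1$. So $y$ satisfies (2). It is therefore enough to show that $w$ is FC.

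Suppose it is not. Shi [S] proved that in type $\tilde C_n$, if $x$ is FC and $x\le_{LR}w$, then $w$ is FC. By (F1) this forces $R(x)=R(w)$. By Lemma 3.2(c), $x$ is singular at both ends, so $x$ satisfies (2). Thus $x^{-1}$ is singular at neither end. By Lemma 3.2(c) again, $w^{-1}$ is regular, hence FC. This contradiction proves (2).

*Conclusion of both cases.* Suppose $p\ge3$. Then $w^{-1}(p-2)>0=w^{-1}(p)$. Since $w^{-1}$ is right admissible, we must be in Case 1, with $p\in\{n+1,n+2\}$ and $w^{-1}$ singular at $n$.

Singularity gives $w^{-1}(n+1)<w^{-1}(n+2)$, so $p=n+1$ by (1). Also $w^{-1}(n-2)<w^{-1}(n-1)\le n$, so $w^{-1}[1,n-1]=[2,n]$. This contradicts $p<w(i)$.

Hence $p=2$ and $w(2)=1$. By (1) or (2), $w$ preserves $[-1,2]$ and $[3,2n-2]$, so $s_2$ is not in its support. As the support is connected, $w=s_1s_0$. This contradicts Lemma 3.2(a).

**Step 2.** An element $y$ with $R(y)=\{s_0\}$ and $y(2)\ge1$ is determined by $y(1)\le 0$. These elements are the *zigzags*, that is, the nonempty suffixes of
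$$\cdots s_1s_0s_1\cdots s_{n-1}s_ns_{n-1}\cdots s_1s_0 .$$
So $w$ is a zigzag. By Lemma 3.2 it begins with $s_0s_1$ or $s_ns_{n-1}$, and $x=x_2$, $w=w_2$ in the corresponding left strings.

Suppose there is $t\in R(x)\setminus\{s_0\}$; then $t\ne s_1$. For a zigzag $y$, put
$$M(y)=\sum_{z\text{ FC},\ t\in R(z)}\tilde\mu(z,y).$$
By (F1), every contributing $z$ has $L(z)\supseteq L(y)$. So a left flip that applies to $y$ also applies to $z$. Left flips preserve $\tilde\mu$, full commutativity and right descent sets. Hence they preserve $M$.

Left flips reduce $w_1$ to $s_1s_0$, removing one letter at a time, or two at a turn. Since $b_{s_1s_0}b_t=b_{s_1s_0t}$, we obtain
$$\mu(x,w)=\tilde\mu(x_1,w_1)+\tilde\mu(x_3,w_1)\le M(w_1)=1,$$
a contradiction.

So $R(x)=R(w)$. The same argument applied to $w^{-1}$ gives $L(x)=L(w)$. Since $x$ is singular at $0$, it is a zigzag with the same first letter as $w$. Then $\ell(w)-\ell(x)$ is even and $\mu(x,w)=0$.

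This proves (G) for $\tilde C_n$ with $n$ odd, and hence for every $B_n$.

## 5. Types $D$ and $E$

We use the following result of Fan; see [G3, Theorem 6.3].

**(F5)** In a finite simply laced Coxeter group, an FC element with no prefix or suffix $st$, for $s,t$ adjacent, is a product of commuting generators.

The use of the $a$-function in the next proposition is in the spirit of Springer's formula [SX, §1.3].

**Proposition 5.1.** *Let $W$ be an irreducible finite simply laced Coxeter group, and let $r$ be the largest size of an independent subset of $S$. No violation $(x,w)$ has $|L(w)|=|R(w)|=r$.*

*Proof.* In such a violation, $x$ and $w$ have the same descent sets.

If $x$ has a prefix $st$ with $s,t$ adjacent, apply the $\{s,t\}$-star operation to both elements. This gives a violation with a shorter $x$. By (F2), the left descents other than $s$ commute with $s$ and $t$, so they survive. The descent $s$ is replaced by $t$, and right descents are unchanged. So the hypothesis is preserved.

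By (F5) we may therefore assume that $x=w_I$, where $I=L(w)=R(w)$ and $|I|=r$. Then $p_{e,w}=v^rp_{x,w}$, so $\Delta(w)=r+1$ and $n_w=\mu(x,w)\ge2$. By (F4), $a(w)\le r=a(w_I)$. Since $w\le_Lw_I$ and $w\le_Rw_I$, the element $w$ lies in the intersection $Z$ of the left and right cells of $w_I$.

The $t_z$ with $z\in Z$ span the based ring $t_{w_I}Jt_{w_I}$. Its Frobenius–Perron character is nonzero on $t_w$. So $t_w$ has nonzero trace on some simple $J$-module with $a$-value $r$. Up to sign, this trace is the coefficient of $v^r$ in the trace of $b_w$ on the corresponding Hecke algebra module [L3, Chapter 20].

Now $v^{-\ell(w)}b_w$ is a $\mathbb Z[q]$-combination of the usual basis elements $T_y$, where $q=v^{-2}$. Irreducible characters take values in $\mathbb Z[q]$ on the $T_y$, except for those of degree $512$ in $E_7$ and $4096$ in $E_8$ [GP, §§9.2–9.3]. The exceptions have $a\ge11>r$. Hence $\ell(w)\equiv r=\ell(x)\pmod2$, and $\mu(x,w)=0$. ∎

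### 5.1 Type $D_n$

Let $(x,w)$ be a minimal violation. Since type $A$ is done, we may pass to the support of $w$ and assume that it is all of $D_n$, with $n\ge4$.

Use signed permutations, with simple roots $e_2+e_1$ and $e_{j+1}-e_j$. Admissibility says that both $y=w$ and $y=w^{-1}$ satisfy
$$|y(1)|<y(3)<y(5)<\cdots,\qquad y(2)<y(4)<\cdots .$$
Thus $y(n)=n$, or $y(n-1)=n$, or $y(2)=-n$. Full support excludes the first possibility, so $w(n)$ and $w^{-1}(n)$ lie in $\{n-1,-2\}$. Full support also prevents both from being $n-1$.

After inverting if necessary, $w(n)=-2$. Then $n$ is even, and $w(j)\le-2$ for all even $j$.

Suppose $w^{-1}(n)=n-1$. The negative entries of $w^{-1}$ then lie among the $n/2$ places $1,2,4,\dots,n-2$. Since $w$ and $w^{-1}$ have equally many negative entries, each has exactly $n/2$, and $w^{-1}(1)<0$. So $-1$ occurs in $w$ at an even place, a contradiction.

Hence $w^{-1}(n)=-2$ as well. Each of $w$ and $w^{-1}$ now has descents at $e_2\pm e_1$ and at $e_{j+1}-e_j$ for odd $j\ge3$. That is $n/2+1$ descents, the largest size of an independent set. This contradicts Proposition 5.1.

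### 5.2 A bound on inversion sets

Let $W$ be crystallographic, and put $N(w)=\{\beta>0:w^{-1}\beta<0\}$. Recall that $N(w)\subseteq N(y)$ if and only if $w$ is a prefix of $y$.

For an independent set $K$, define a linear functional $\lambda_K$ by
$$\lambda_K(\alpha_s)=\begin{cases}1&s\in K,\\-1&s\text{ is adjacent to an element of }K,\\0&\text{otherwise.}\end{cases}$$
Put $\Phi_K=\{\beta>0:\lambda_K(\beta)>0\}$. Call $K$ *linked* if it cannot be split into two nonempty parts having no common neighbour.

**Lemma 5.2.** *If $w$ has no prefix $st$ with $s,t$ adjacent, then each $\beta\in N(w)$ lies in $\Phi_K$ for some linked $K\subseteq L(w)$.*

*Proof.* Let $f(\beta)$ be the height of $w^{-1}\beta$. The hypothesis gives $f(\alpha_s)+f(\alpha_t)>0$ for adjacent $s,t$.

For $j\ge1$, put $K_j=\{s:f(\alpha_s)\le-j\}\subseteq L(w)$. Then $f\ge-\sum_j\lambda_{K_j}$ on simple roots, and hence on positive roots. So $f(\beta)<0$ implies $\lambda_{K_j}(\beta)>0$ for some $j$. Finally, $\lambda_{K_j}$ is the sum of the functionals of the linked components of $K_j$. ∎

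The set $\Phi_K$ is computed by the numbers game [BB, §4.3]. Starting from $\lambda=\lambda_K$, repeatedly replace $\lambda$ by $\lambda\circ s$ for some $s$ with $\lambda(\alpha_s)>0$. If the process stops, the letters used form a reduced word for the element $y_K$ with $N(y_K)=\Phi_K$. For example, $\Phi_{\{s\}}=\{\alpha_s\}$ in the simply laced case.

### 5.3 Type $E_8$

Write $i$ for $s_i$. The graph is the path $1,3,4,5,6,7,8$, with $2$ attached to $4$.

Let $(x,w)$ be a minimal violation. Since types $A$ and $D$ are done, the support of $w$ contains $\{1,\dots,6\}$. We show that $I=L(w)$ has four elements. By symmetry so does $R(w)$, contradicting Proposition 5.1.

Suppose $|I|\le3$. The linked sets of size two or three, other than $\{2,3,5\}$, are as follows.

| $K$ | $y_K$ | $K$ | $y_K$ |
|---|---|---|---|
| $14$ | $143$ | $35$ | $3542$ |
| $46$ | $465$ | $146$ | $146\cdot35\cdot42$ |
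| $57$ | $576$ | $468$ | $468\cdot57\cdot6$ |
| $68$ | $687$ | $357$ | $357\cdot46\cdot25\cdot431$ |
| $23$ | $2345678$ | $257$ | $257\cdot46\cdot35\cdot14\cdot23\cdot45678$ |
| $25$ | $25431$ | | |

If $I$ is not a linked triple, Lemma 5.2 and the table show that the support of $w$ cannot contain $\{1,\dots,6\}$. The only candidates would be $I=\{1,2,3\}$ and $I=\{2,5,6\}$, and neither is independent.

If $I$ is a triple in the table, then $y_K$ is a prefix of $y_I$ for every linked $K\subseteq I$. So $w$ is a prefix of $y_I$, which is FC. This contradicts (F5) and Lemma 3.2.

It remains to treat $I=\{2,3,5\}$. Here $\lambda_I=(\,\cdot\,,\eta)$ for the root $\eta=\alpha_2+\alpha_3+\alpha_4+\alpha_5$. The table shows that $\Phi_K\subseteq\Phi_I$ for $K\subset I$, so $N(w)\subseteq\Phi_I$.

Consequently, applying the letters of a reduced word of $w$ successively to $-\eta$ raises the height at every step. This *ascending path* ends at $\beta=-w^{-1}\eta$. The letters $1$ and $6$ occur, so $\beta$ is a positive root whose support contains $1,3,4,5,6$.

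Every ascending path from $-\eta$ to $\beta$ spells a reduced word for $w$. Indeed, after continuing along a fixed ascending path to the highest root, it spells a reduced word for $y_I$.

Put $\gamma_{st}=\alpha_s+\alpha_t$ for adjacent $s,t$. We claim that $(\beta,\gamma_{st})>0$ for some edge $st$. The vector
$$\omega=2\gamma_{13}+\gamma_{34}+2\gamma_{24}+2\gamma_{45}+2\gamma_{56}+\gamma_{67}+\gamma_{78}$$
satisfies $(\,\cdot\,,\omega)=-\lambda_{\{2,3\}}$. No root in $\Phi_{\{2,3\}}$ involves $\alpha_1$, so $(\beta,\omega)\ge0$.

If the claim failed, $\beta$ would therefore be orthogonal to every $\gamma_{st}$. The numbers $(\beta,\alpha_s)$ would have equal absolute value and alternating signs. This gives $|(\beta,\eta)|\ge2$, so $\beta=\pm\eta$, which is false.

So there are adjacent $s,t$ with $(\beta,\alpha_s)=1$ and $(\beta,\alpha_t)=0$. The positive root $\beta-\gamma_{st}$ involves some $\alpha_i$ with $i\in\{3,4,5\}$. There is thus an ascending path
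$$-\eta,\ \dots,\ -\alpha_i,\ \alpha_i,\ \dots,\ \beta-\gamma_{st},\ \beta-\alpha_s,\ \beta .$$
Hence $w$ has the suffix $ts$, contradicting admissibility. This proves (G) for $E_8$, and so for $E_6$ and $E_7$.

## 6. Types $H_4$ and $\tilde F_4$

Each list in this section describes a set closed under taking prefixes. It is checked by appending one letter at a time.

### 6.1 Type $H_4$

Take the path $1,2,3,4$ with $m(1,2)=5$. Left admissibility forbids the prefixes $23,32,34,43,121,212$, and forbids the prefix $12$ when $3$ is a left descent. The left admissible elements are exactly the prefixes of
$$12343,\qquad 1321234,\qquad 241321234.$$
For example, the extensions $1232=3123$, $14232=43123$, $132121=321212$ and $241323=212432$ are rejected.

Every listed element with a repeated letter has one of the suffixes $23,32,34,43,121,212$. So none is right admissible, and Lemma 3.2 proves (G).

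### 6.2 Type $\tilde F_4$

Take the path $1,2,3,4,5$ with $m(2,3)=4$, and let $(x,w)$ be a minimal violation.

The left admissible elements $y$ with $\{3,5\}\not\subseteq L(y)$ are the prefixes of
$$14,\quad15,\quad321,\quad24321,\quad23454,\quad132345.$$
Those with a repeated letter are $2432$, $24321$, $23454$, $1323$, $13234$ and $132345$. None of these is right admissible. Hence $L(w)$ contains $\{3,5\}$, and by symmetry so does $R(w)$.

Suppose $L(w)=\{3,5\}$. The only left admissible elements with this descent set and without the prefix $32$ are $35$ and $354$. So $w$ has the prefix $32$.

By Lemma 3.2(c) and (F2), $x$ has the prefix $32$ but not $323$, and $L(x)=\{3,5\}$. The FC elements with this descent set and without the prefix $323$ are prefixes of $3524321$ or of $3524312345$. Among them, only $35$ has both $3$ and $5$ as right descents, and it lacks the prefix $32$. This is a contradiction.

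Thus all four descent sets of $x$ and $w$ equal $I=\{1,3,5\}$. By (F2) and admissibility, neither element has a prefix or suffix $st$ with $s,t$ adjacent. The next lemma then gives $\mu(x,w)=0$, completing the proof of Theorem A.

**Lemma 6.1.** *If $L(y)=R(y)=I$ and $y$ has no prefix or suffix $st$ with $s,t$ adjacent, then $\ell(y)$ is odd.*

*Proof.* Give $\alpha_1,\alpha_2$ squared length $1$, and the other simple roots squared length $2$. The null root is $\delta=2\alpha_1+4\alpha_2+3\alpha_3+2\alpha_4+\alpha_5$. We have $\lambda_I=-(\,\cdot\,,\xi)$ for the long root $\xi=2\alpha_2+\alpha_3+\alpha_4$.

If $3\in K\subseteq I$, then $\lambda_K\le\lambda_I$ on positive roots. Also $\Phi_{\{1\}}=\{\alpha_1\}$ and $\Phi_{\{5\}}=\{\alpha_5\}$. By Lemma 5.2, $\lambda_I\ge1$ on $N(y)$.

For $s\in I$ we have $-y\alpha_s\in N(y)$, so $(\alpha_s,y^{-1}\xi)\ge1$. The roots $\alpha_1,\alpha_3,\alpha_5$ are orthogonal, and $y^{-1}\xi$ has squared length $2=1+\frac12+\frac12$. Equality therefore holds in Bessel's inequality, which gives
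$$y^{-1}\xi\equiv\alpha_1+\tfrac12(\alpha_3+\alpha_5)\equiv-\xi\pmod{\mathbb R\delta}.$$
Thus $\lambda_I\circ y=-\lambda_I$.

The real roots in $\ker\lambda_I$ are those orthogonal to $\xi$. They form a system of type $\tilde C_3$ with base $\gamma_i=\alpha_i+\alpha_{i+1}$ ($1\le i\le4$). Its diagram is the path $\gamma_3,\gamma_1,\gamma_2,\gamma_4$, and $\delta=2\gamma_1+2\gamma_2+\gamma_3+\gamma_4$.

The suffix condition gives $y\gamma_i>0$ for all $i$. So $y$ permutes this base by a diagram automorphism. Both diagram automorphisms are even permutations. Hence $\det y=-1$. ∎

## 7. Proof of Theorem B

**Type $\tilde D_4$.** Let $t$ be the central generator and $I$ the set of the other four. Put $x=w_I$ and $w=xtx$. Since $tW_It\cap W_I=\{e\}$,
$$b_xb_tb_x=\sum_{y\in W_ItW_I}v^{\ell(w)-\ell(y)}H_y+v[2]^4b_x .$$
Subtracting the bar-invariant element $(v^{-3}+4v^{-1}+4v+v^3)b_x$ leaves $b_w$. So $p_{x,w}=2v+3v^3+v^5$, and $\mu(x,w)=2$.

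**The remaining types.** We give elements $f,g,T$ such that $f$ and $Tf$ are involutions, $gfg^{-1}$ is FC, and
$$\mu(gy,gTy)\ge\mu(y,Ty)+1\qquad\text{for }y=f\text{ and }y=fg^{-1}.\tag{3}$$
Taking $y=f$ and inverting gives $\mu(fg^{-1},Tfg^{-1})\ge1$. Taking $y=fg^{-1}$ then gives
$$\mu(gfg^{-1},\,gTfg^{-1})\ge2 .$$
No braid move becomes available in the words below after commutations. They are therefore reduced and FC, and string positions can be read from them directly.

**Type $\tilde G_2$.** Let $m(s,t)=6$ and $m(t,u)=3$. Take $f=su$, $g=st$ and $T=su\cdot tst$.

Both $y$ and $Ty$ are in position $1$ of their left $\{s,t\}$-strings. Since $Ty=u\cdot stst\,y$, we have $a_{51}=1$. So (3) follows from $a_{33}=a_{11}+a_{31}+a_{51}$.

**Type $\tilde B_n$.** Let $s_0$ and $s_1$ be attached to $s_2$, and let $m(s_{n-1},s_n)=4$. Put $r=s_{n-1}\cdots s_2$, and take
$$f=s_0s_1,\qquad g=s_nr,\qquad T=fr^{-1}s_nr.$$
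Star operations for $\{s_0,s_2\},\{s_2,s_3\},\dots,\{s_{n-2},s_{n-1}\}$ give $\mu(y,Ty)=\mu(ry,rTy)$. For $n=3$, only the first operation is used. The relation $a_{22}=a_{11}+a_{31}$ for $\{s_{n-1},s_n\}$ then gives
$$\mu(gy,gTy)=\mu(y,Ty)+\mu(s_{n-1}gy,\,rTy).$$
Apply the same star operations in reverse order to the last pair. Each lengthens the first element and shortens the second. We reach $(s_0r^{-1}gy,\,Ty)$. Since $Ty=s_1\cdot s_0r^{-1}gy$, the last term equals $1$.

**Type $\tilde C_n$, $n$ even.** Take
$$f=s_0s_2\cdots s_n,\qquad g=s_1s_3\cdots s_{n-1},\qquad T=fg.$$
Put $r=s_1s_3\cdots s_{n-3}$, with $r=e$ if $n=2$. Star operations for $\{s_1,s_2\},\{s_3,s_4\},\dots,\{s_{n-3},s_{n-2}\}$ give $\mu(y,Ty)=\mu(ry,rTy)$. The relation for $\{s_{n-1},s_n\}$ gives
$$\mu(gy,gTy)=\mu(y,Ty)+\mu(s_ngy,\,rTy).$$
The same star operations in reverse order carry the last pair to $(s_2s_4\cdots s_n\,gy,\,Ty)$. These two elements differ by left multiplication by $s_0$, so the last term equals $1$. ∎

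## 8. Proof of Theorem C

Put $I=\{0,2,3,5,7\}$, so that $x=w_I$ and $a(x)=5$. We realise certain values $\mu(x,z)$ as diagonal entries in an action of the representation ring of $\mathrm{PGL}_2$ by nonnegative matrices of fixed finite size.

### 8.1 Quoted results

By [L2, Theorems 4.8 and 8.1], the two-sided cells of $W$ correspond to the unipotent classes of the complex group of type $E_7$, respectively $E_8$. Moreover:

- the $a$-value of a cell is half the codimension of its class in the unipotent variety;
- a cell is finite exactly when its class is distinguished;
- every cell meets a finite standard parabolic subgroup.

We use two entries of the tables in [C, §13.1]. First, the only class with $a=5$ is $E_7(a_4)$, respectively $E_8(b_4)$, and it is distinguished. Hence
$$\{y\in W:a(y)=5\}\ \text{is finite}.\tag{4}$$
Second, the class $D_6$, respectively $E_7$, has $a=4$, and its reductive centraliser $F$ has Lie algebra $\mathfrak{sl}_2$. Let $\mathbf c$ be its cell.

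By Bezrukavnikov and Ostrik [BO, Theorem 4 and §5.1], the based ring $J_{\mathbf c}$ is the convolution ring of $F$-equivariant sheaves on the square of a finite $F$-set of centrally extended points. The basis corresponds to the simple sheaves. A distinguished involution $d$ corresponds to the trivial line bundle on one orbit in the diagonal.

Tensor this line bundle with the $(2k+1)$-dimensional irreducible representation of $\mathrm{PGL}_2$, pulled back along the adjoint action $F\to\mathrm{PGL}_2$. The result is simple, since every stabiliser contains $F^\circ$. We obtain distinct elements $z_0=d,z_1,z_2,\dots$, all in the left cell and the right cell of $d$, with
$$t_{z_j}t_{z_k}=\sum_{i=|j-k|}^{j+k}t_{z_i}.\tag{5}$$
Even if the theorem is applied to the extended affine Weyl group, each $z_k$ lies in $W$, because $t_{z_k}$ occurs in its own square.

### 8.2 A representative of $\mathbf c$

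**Lemma 8.1.** *The cell $\mathbf c$ contains $w_K$ for some four-element subset $K\subset I$.*

*Proof.* In a finite Weyl group, two-sided cells correspond to special classes, and the cell of $w_K$ corresponds to the Richardson class of $K$. In particular, this cell depends only on the conjugacy class of $W_K$.

In simply laced types, every special class with $a\le4$ is Richardson. This is clear in type $A$. In types $D$ and $E$ these classes are even, except for $(4,4,1,1)$ in $D_5$ and $D_5(a_1)$ in $E_6$. Those two are the Richardson classes of $A_2\times A_1$.

Since $\mathbf c$ meets a finite parabolic subgroup, it therefore contains some $w_K$ of length $4$. So $K$ has type $A_2\times A_1$ or $A_1^4$.

Suppose $K$ has type $A_2\times A_1$. It omits one of the three end nodes of the diagram. Deleting that node leaves type $A_7$, $A_8$, $D_8$, $E_7$ or $E_8$. In each of these, all subsets of type $A_2\times A_1$ are conjugate. So we may replace $K$ by $\{3,4,6\}$, and then by $\{3,4,7\}$. The group $D_4=\langle s_2,s_3,s_4,s_5\rangle$ has only one two-sided cell with $a=3$, so $s_3s_4s_3\sim_{LR}s_2s_3s_5$. We may therefore take $K=\{2,3,5,7\}$.

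Suppose $K$ has type $A_1^4$. It lies in $S\setminus\{2\}$ or in $S\setminus\{4\}$. All components of these two diagrams have type $A$, and $I$ meets each component in an independent set of largest possible size. So $K$ is conjugate there to a subset of $I$. ∎

Fix such a $K$, write $I=K\cup\{s\}$, and take $d=w_K$ in (5). Let $Z$ be the intersection of the left and right cells of $w_K$.

### 8.3 An action on the next $a$-level

By (4), the set
$$X=\{y:a(y)=5,\ K\subseteq L(y)\}$$
is finite, and it contains $x$. For $z\in Z$ and $y,y'\in X$, (F4) gives $\deg h_{z,y,y'}\le4$. Define a nonnegative integer matrix by
$$A_z(y',y)=\text{the coefficient of }v^4\text{ in }h_{z,y,y'}.$$
Then $A_{w_K}$ is the identity matrix.

For $z\in Z$ we have $R(z)=K$, so $b_zb_x=b_zb_{w_K}b_s=[2]^4b_zb_s$. By (F1),
$$A_z(x,x)=\tilde\mu(x,z).\tag{6}$$

**Lemma 8.2.** *The map $t_z\mapsto A_z$ is a ring homomorphism on the span of the $t_z$ with $z\in Z$.*

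*Proof.* For $z,z'\in Z$ and $y,y'\in X$, associativity gives
$$\sum_u h_{z,z',u}\,h_{u,y,y'}=\sum_{y''}h_{z,y'',y'}\,h_{z',y,y''}.\tag{7}$$
Only elements $y''\in X$ contribute on the right. So the right side has degree at most $8$, and its coefficient of $v^8$ is $(A_zA_{z'})(y',y)$.

On the left, a contributing $u$ has $K\subseteq L(u)\cap R(u)$ and $a(u)\in\{4,5\}$. If $a(u)=4$, then $u\in Z$.

Suppose $h_{z,z',u}\ne0$ for some $u$ with $a(u)=5$. Then $u\in X$. The element $b_z$ is a left multiple of $b_{w_K}$, and $b_{w_K}b_{z'}=[2]^4b_{z'}$. So $h_{z,z',u}$ is divisible by $[2]^4$. Being bar-invariant, it has degree at least $4$.

Let $d'$ be the distinguished involution in the left cell of $u$. Then $L(d')=R(u)\supseteq K$, so $d'\in X$, and $\deg h_{u,d',u}=5$. By positivity, the left side of (7) has degree at least $9$ for $(y,y')=(d',u)$. This is impossible.

Thus only elements $u\in Z$ contribute. Comparing coefficients of $v^8$ in (7) proves the lemma. ∎

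### 8.4 Growth

The matrices $B_k=A_{z_k}$ satisfy the relations (5). In particular, each is a polynomial in $B_1$.

Let $C\subseteq X$ be the strongly connected component of $x$ in the directed graph of $B_1$. A path between two vertices of $C$ stays in $C$. So the $C\times C$ blocks satisfy the same relations, and we replace each $B_k$ by its block.

Entrywise we have $B_k^2\ge B_0=\mathrm{Id}$, so no $B_k$ has a zero row. Hence every row sum of
$$B_k^2=B_0+B_1+\dots+B_{2k}$$
is at least $2k+1$. The largest entry of $B_k$ is therefore at least $\sqrt{2k+1}/|C|$.

By strong connectivity, there are $r,r'<|C|$ such that the $(x,x)$-entry of $B_1^rB_kB_1^{r'}$ is at least this large. By (5), this product is a sum of at most $3^{2|C|}$ of the matrices $B_j$, counted with multiplicity. So the entries $B_j(x,x)$ are unbounded.

By (6), the numbers $\tilde\mu(x,z_j)$ are unbounded. Only finitely many elements lie below $x$, so the numbers $\mu(x,z_j)$ are unbounded. ∎

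## References

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

[BO] R. Bezrukavnikov and V. Ostrik, On tensor categories attached to cells in affine Weyl groups II, *Adv. Stud. Pure Math.* 40 (2004); arXiv:math/0102220.

[C] R. W. Carter, *Finite Groups of Lie Type*, Wiley, 1985.

[E] D. C. Ernst, Non-cancellable elements in type affine $C$ Coxeter groups, *Int. Electron. J. Algebra* 8 (2010).

[Ge] T. C. Gern, *Leading coefficients of Kazhdan–Lusztig polynomials in type $D$*, Ph.D. thesis, 2013; arXiv:1304.6074.

[GLTV] T. Goertzen, A. Lacabanne, D. Tubbenhauer and P. Vaz, Webs and exponentially large mu-coefficients, arXiv:2610.34982.

[GP] M. Geck and G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford, 2000.

[G1] R. M. Green, Leading coefficients of Kazhdan–Lusztig polynomials and fully commutative elements, *J. Algebraic Combin.* 30 (2009), 165–171.

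[G2] R. M. Green, Generalized Jones traces and Kazhdan–Lusztig bases, *J. Pure Appl. Algebra* 211 (2007), 744–772.

[G3] R. M. Green, Star reducible Coxeter groups, *Glasgow Math. J.* 48 (2006); arXiv:math/0509363.

[J] B. C. Jones, Leading coefficients of Kazhdan–Lusztig polynomials for Deodhar elements, arXiv:0711.1391.

[KL] D. Kazhdan and G. Lusztig, Representations of Coxeter groups and Hecke algebras, *Invent. Math.* 53 (1979), 165–184.

[L1] G. Lusztig, Cells in affine Weyl groups, *Adv. Stud. Pure Math.* 6 (1985).

[L2] G. Lusztig, Cells in affine Weyl groups IV, *J. Fac. Sci. Univ. Tokyo* 36 (1989).

[L3] G. Lusztig, *Hecke Algebras with Unequal Parameters*, AMS, 2003.

[S] J.-Y. Shi, Fully commutative elements and Kazhdan–Lusztig cells in the finite and affine Coxeter groups, I and II, *Proc. Amer. Math. Soc.* 131 (2003) and 133 (2005).

[SX] L. Scott and N. Xi, Some non-trivial Kazhdan–Lusztig coefficients of an affine Weyl group of type $\tilde A_n$, arXiv:0909.3394.

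[W] L. Wang, Leading coefficients of the Kazhdan–Lusztig polynomials for an affine Weyl group of type $\tilde B_2$, arXiv:0805.3463.

[X] N. Xi, The leading coefficient of certain Kazhdan–Lusztig polynomials of the permutation group $S_n$, *J. Algebra* 285 (2005).
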